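\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\title{The Extended Persistent Homology Transform of rough shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Persistent Homology Transform (PHT) and its extended version (XPHT) record the persistence of every height function on a shape. They are injective on constructible sets because they determine the Euler characteristics of all half-space sections. Persistence diagrams exist for much rougher shapes, whose sections need not have an Euler characteristic. We prove injectivity theorems for such shapes. In the plane, the XPHT determines every compact set whose extended diagrams are locally finite, up to one-point components. In particular it determines every locally connected continuum. The finiteness condition cannot be dropped. The ordinary PHT is not injective on locally connected continua, so extended persistence is strictly the stronger invariant. In higher dimensions we show that the PHT determines every Lipschitz surface in $\R^n$ and every Lipschitz solid in $\R^3$, with no assumption on curvature.
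\end{abstract}

\section{Introduction}

A summary of shapes is useful only if it can tell shapes apart. The Persistent Homology Transform (PHT) of Turner, Mukherjee and Boyer \cite{TMB} assigns to a compact set $A\subset\R^n$ and a unit vector $v$ the persistence diagrams of the height function $x\mapsto x\cdot v$ on $A$. Turner, Robins and Morgan \cite{TRM} replaced ordinary persistence by extended persistence. The resulting transform, the XPHT, gives finite distances between shapes of different topology. These transforms and the related Euler Characteristic Transform have been applied to tumours \cite{Crawford}, seeds \cite{Amezquita} and typefaces \cite{TRM}. Their theoretical justification is the injectivity theorem: a constructible set, meaning a compact set definable in an o-minimal structure, is determined by its transform \cite{CMT,GLM}.

A limitation of this theorem is that it is really about the Euler characteristic. Its proof reduces each diagram to an alternating sum of Betti numbers and then applies Schapira's inversion formula \cite{Schapira}. For rough shapes the first step already fails. A half-plane that cuts through the Sierpi\'nski carpet contains infinitely many of its holes. A cube carrying disjoint similar pyramids of sizes $c/j$, $j=1,2,\dots$, on one face is a Lipschitz solid, but its total curvature is infinite, as is its total persistence in an open set of directions. In both examples the extended diagrams are well defined, since only finitely many intervals exceed any given length. This paper asks whether the diagrams still determine the shape.

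In the plane we give a complete answer. If two compact sets have equal and locally finite extended diagrams, then they agree except for one-point components, which contribute only intervals of length zero (Theorem~\ref{thm:plane}). This covers all locally connected continua, including carpets, gaskets and Jordan curves of positive area. Without local finiteness the XPHT is not injective, even on continua. The ordinary PHT suffices for locally connected continua with finitely many holes (Corollary~\ref{cor:holes}), but not for all locally connected continua (Theorem~\ref{thm:examples}). Thus extended persistence, which was brought in to improve the metric, also distinguishes more shapes.

In higher dimensions we prove that the PHT, and hence the XPHT, is injective on Lipschitz surfaces in $\R^n$ (Theorem~\ref{thm:surface}) and on Lipschitz solids in $\R^3$ (Theorem~\ref{thm:solid}). The surfaces may have boundary and may branch. To our knowledge these statements are new even for $C^1$ surfaces. It follows that, among uniformly Lipschitz surfaces, finitely many directions determine a shape to any prescribed accuracy, however large its curvature (Corollary~\ref{cor:finite}).

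The proofs share one idea. When a line rotates about one of its points, the features on one side of that point rise relative to the line and those on the other side fall. A feature of positive persistence can therefore be assigned to a side by watching the diagrams move. Only finitely many features need to be watched, and the infinitely many short ones are never summed.

\subsection{Outline of paper}

In Section~\ref{sec:background} we recall how diagrams are defined without tameness, and show that extended persistence counts the components of a set that cross a strip. Section~\ref{sec:plane} recovers the corresponding counts for half strips, deduces the planar theorem, and gives the two counterexamples.

Section~\ref{sec:lipschitz} treats Lipschitz shapes. We introduce an Euler characteristic built from persistent Betti numbers, and use it to show that the PHT counts the points in which a surface meets almost every flat of codimension two. These counts determine the surface. Solids are then reduced to their boundaries. Section~\ref{sec:future} lists the cases that remain open.

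\subsection{Relation to earlier injectivity theorems}

Injectivity was proved for simplicial complexes in $\R^2$ and $\R^3$ in \cite{TMB}, and for constructible sets in \cite{CMT,GLM}. Fu's uniqueness theorem \cite{Fu} recovers a normal cycle from the Euler characteristics of half-space sections. It applies to some non-definable sets, such as sets of positive reach and domains with d.c.\ boundary \cite{PR}, but it requires finite total curvature. Chambers, Mukherjee and Turner \cite{Reeb} prove injectivity of the Reeb transform for definable planar sets and definable surfaces in $\R^3$. Frosini and Landi \cite{FL} determine generic $C^1$ plane curves from two-parameter persistence. They are given the homology of preimages of quadrants, whereas in Section~\ref{sec:lipschitz} we must deduce such information from half-planes.

The closest results for rough sets are the answers of Fast \cite{Fast} and Richardson \cite{Richardson} to a question of Steinhaus: a plane curve of finite length is determined by the number of points in which it meets each line. Theorem~\ref{thm:plane} replaces lines by strips and needs no hypothesis on length. Proposition~\ref{prop:crofton} is a variant of their result, which we prove in the form we need. Lemma~\ref{lem:count} is the degree-zero case of the known correspondence between extended and level set persistence \cite{CdSKM}. Lemma~\ref{lem:boundary} is the boundary theorem of \cite{EK,TRM} without the Morse condition.

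\section{Extended persistence of compact sets}\label{sec:background}

\subsection{Ranks and diagrams}

We use \v Cech homology with coefficients in a fixed field $\F$. On compact metric pairs it is the dual of \v Cech cohomology, so it is exact, and excision and the Mayer--Vietoris sequence hold for closed subsets.

Let $Y$ be a compact metric space and $u:Y\to\R$ a continuous function. Write $Y_t=\{u\le t\}$ and $Y^t=\{u\ge t\}$. For $U\subset V$ let $\rk_k(U,V)$ be the rank of $H_k(U)\to H_k(V)$, and set
$$r_k(u;s,t)=\rk_k(Y_s,Y_t)\qquad (s<t).$$
Suppose these ranks are finite, as they are whenever $Y$ is a finite simplicial complex. Then $u$ has a persistence diagram in each degree \cite{CdSGO}. This is a countable multiset of intervals, finitely many of which exceed any positive length, and $r_k(u;s,t)$ counts those containing $[s,t]$. We call two diagrams \emph{equal} if they have the same intervals of positive length, regardless of whether endpoints are included. This is the same as having bottleneck distance zero. By the stability theorem \cite{CdSGO}, the bottleneck distance between the diagrams of $u$ and $u'$ is at most $\|u-u'\|_\infty$.

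For closed sets $U\subset V\subset Y$, the exact sequences of the pairs $(Y,U)$ and $(Y,V)$ give
\begin{multline}\label{eq:relative}
\operatorname{rank}\big(H_k(Y,U)\to H_k(Y,V)\big)\\
=\dim H_k(Y)-\rk_k(V,Y)+\rk_{k-1}(U,V)-\rk_{k-1}(U,Y)
\end{multline}
whenever the terms on the right are finite. This is the rank form of the duality in \cite{dSMV}.

The \emph{extended persistence module} of $u$ in degree $k$ \cite{CEH,TRM} consists of the spaces $H_k(Y_t)$ at parameters $(t,\Ord)$ with $t$ increasing, followed by the spaces $H_k(Y,Y^t)$ at parameters $(t,\Rel)$ with $t$ decreasing. Its maps are induced by inclusions. The PHT and XPHT of a compact set $A\subset\R^n$ assign to each direction the ordinary and extended modules of the height function on $A$.

\subsection{Crossing numbers}

\begin{definition}
For $s<t$, a component of $u^{-1}[s,t]$ is \emph{crossing} if it meets both $u^{-1}(s)$ and $u^{-1}(t)$. The \emph{crossing number} $\nu(Y,u;s,t)$ is the number of crossing components.
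\end{definition}

If $Y$ is locally connected then all crossing numbers are finite. Indeed, there is a $\delta>0$ such that any two points within distance $\delta$ lie in a connected set on which $u$ varies by less than $(t-s)/2$. So distinct crossing components meet the level $(s+t)/2$ in points at least $\delta$ apart.

We use two standard facts about continua, that is, non-empty compact connected metric spaces \cite[Chapter V]{Nadler}. A continuum meeting both $\{u\le s\}$ and $\{u\ge t\}$ contains a continuum in $u^{-1}[s,t]$ that meets both levels. A continuum with more than one point contains such continua of arbitrarily small diameter through each of its points.

\begin{lemma}\label{lem:tilt}
If $a\le u'-u\le a'$ on $Y$ and $a'-a<t-s$, then
$$\nu(Y,u;s-a',t-a)\le\nu(Y,u';s,t)\le\nu(Y,u;s-a,t-a').$$
\end{lemma}

\begin{proof}
In each inequality the set defining the right side is contained in the set defining the left side. By the first fact above, every crossing component of the larger set contains a crossing component of the smaller.
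\end{proof}

\begin{lemma}\label{lem:count}
We have $\nu(Y,u;s,t)=\dim N_0+\dim N_1$ in $\{0,1,\dots,\infty\}$, where
\begin{align*}
N_0&=\im\big(H_0(Y_s)\to H_0(Y_t)\big)\cap\ker\big(H_0(Y_t)\to H_0(Y,Y^t)\big),\\
N_1&=\im\big(H_1(Y,Y^t)\to H_1(Y,Y^s)\big)\big/\im\big(H_1(Y_t)\to H_1(Y,Y^s)\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $Z=u^{-1}[s,t]$, $L_s=u^{-1}(s)$ and $L_t=u^{-1}(t)$. Let $V\subset H_0(Z)$ be the intersection of the images of $H_0(L_s)$ and $H_0(L_t)$. The space $H_0(Z)$ is dual to the locally constant functions on the compact, totally disconnected space of components of $Z$. So $V$ is dual to the locally constant functions on the closed subset of crossing components, and $\dim V=\nu(Y,u;s,t)$.

By excision $H_*(Y,Y^t)=H_*(Y_t,L_t)$ and $H_*(Y,Y^s)=H_*(Y_t,Z)$. Hence $N_0$ is the intersection of the images of $H_0(Y_s)$ and $H_0(L_t)$ in $H_0(Y_t)$. The connecting map $H_1(Y_t,Z)\to H_0(Z)$ identifies $N_1$ with the set of classes in the image of $H_0(L_t)$ that vanish in $H_0(Y_t)$. Now use the Mayer--Vietoris sequence of $Y_t=Y_s\cup Z$, where $Y_s\cap Z=L_s$. It shows that a class of $H_0(Z)$ comes from $H_0(L_s)$ exactly when its image in $H_0(Y_t)$ comes from $H_0(Y_s)$. Therefore $0\to N_1\to V\to N_0\to0$ is exact.
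\end{proof}

The extended module need not be pointwise finite dimensional, but its diagram can be defined as in \cite[Chapter 3]{CdSGO}. Given a module $(M_a)$ and parameters $a<b\le c<d$, consider the dimension of
$$\frac{\im(M_b\to M_c)\cap\ker(M_c\to M_d)}{\im(M_a\to M_c)\cap\ker(M_c\to M_d)}.$$
This is an additive function of the rectangle $[a,b]\times[c,d]$. Within any rectangle on which it is finite, there is a unique finite multiset of intervals such that it counts those containing $b$ and $c$ but neither $a$ nor $d$.

Both $N_0$ and $N_1$ have this form. So $\nu(Y,u;s,t)$ counts the ordinary and essential intervals in degree $0$, and the relative and essential intervals in degree $1$, whose lower end has height below $s$ and whose upper end has height above $t$. Whether equality is allowed at an end depends only on the interval. We record the consequence that we need.

\begin{corollary}\label{cor:steps}
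Suppose $\nu(Y,u;s_0,t_0)<\infty$. On the region $s<s_0$, $t>t_0$ the crossing number is a finite sum of products $\mathbf 1_I(s)\mathbf 1_J(t)$, with $I$ and $J$ half-lines. In particular, near any point of this region it is constant on each of the four open quadrants at that point.
\end{corollary}

We say that a compact set $A\subset\R^2$ has \emph{locally finite extended diagrams} if the crossing numbers of all its height functions are finite. Every locally connected compact set has this property.

\section{The extended transform of planar sets}\label{sec:plane}

For an angle $\theta$ let $v_\theta=(\cos\theta,\sin\theta)$, and let $v_\theta^\perp$ be its anticlockwise rotation by $\pi/2$. Put $h_\theta(z)=z\cdot v_\theta$ and $k_\theta(z)=z\cdot v_\theta^\perp$, so that $\partial_\theta h_\theta=k_\theta$. Write
$$n_A(\theta;s,t)=\nu(A,h_\theta;s,t).$$

\begin{definition}
Let $A$ and $B$ have locally finite extended diagrams. Their crossing numbers \emph{agree} if there is a $w>0$ such that $n_A=n_B$ at every point $(\theta;s,t)$ with $t-s<w$ at which both functions are locally constant.
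\end{definition}

This property does not depend on the choice of origin. It holds if the extended diagrams are equal for a dense set of directions, since we may move $\theta$ into that set and move $s$ and $t$ off the endpoints of the intervals. In particular it holds if the extended modules are isomorphic, or if the XPHT distance of \cite{TRM} is zero.

\subsection{Recovering the crossing numbers of half strips}

Define
$$n_A^\pm(\theta;s,t)=\nu\big(A\cap\{\pm k_\theta\ge0\},h_\theta;s,t\big).$$

\begin{proposition}\label{prop:half}
Suppose that the crossing numbers of $A$ and $B$ agree, and that the closed disc $D$ of radius $r$ about the origin meets neither $\partial A$ nor $\partial B$. Let $0<\eps<\min(r/10,w/3)$. Then $0\in A$ if and only if $0\in B$. Moreover, for every $\theta$ and all sufficiently small $\delta>0$,
$$n_A^+(\theta;-\eps-\delta,\eps-\delta)=n_B^+(\theta;-\eps-\delta,\eps-\delta).$$
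\end{proposition}

\begin{proof}
We only consider levels with $|s|,|t|\le2\eps$. The two halves of the strip meet in a segment of $D$, and $D$ is either contained in $A$ or disjoint from it. Therefore
\begin{equation}\label{eq:split}
n_A=n_A^++n_A^--\mathbf 1_A(0).
\end{equation}

Fix $\theta_0$ and put $Y^\pm=A\cap\{\pm k_{\theta_0}\ge r/2\}$. For $\theta$ near $\theta_0$ we have $n_A^\pm(\theta;s,t)=\nu(Y^\pm,h_\theta;s,t)$. This is because the two half strips involved differ by a convex piece of $D$, attached along a segment that crosses the strip. By Corollary~\ref{cor:steps} the numbers
$$p^{\downarrow}=n_A^+(\theta_0;-\eps-\delta,\eps-\delta'),\qquad
p^{\uparrow}=n_A^+(\theta_0;-\eps+\delta,\eps+\delta')$$
do not depend on $\delta,\delta'>0$ once these are small. Define $q^\downarrow$ and $q^\uparrow$ in the same way from $n_A^-$.

Choose $R$ with $|z|\le R$ on $A$. For $\theta$ near $\theta_0$ we have $r/4\le\pm k_\theta\le R$ on $Y^\pm$. So for small $\eta>0$ the difference $h_{\theta_0+\eta}-h_{\theta_0}$ lies in $[\eta r/4,\eta R]$ on $Y^+$ and in $[-\eta R,-\eta r/4]$ on $Y^-$. For $h_{\theta_0-\eta}$ the two ranges are exchanged. Lemma~\ref{lem:tilt} now gives, for all small $\eta>0$,
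\begin{align*}
(n_A^+,n_A^-)&=(p^\downarrow,q^\uparrow)\quad\text{in a neighbourhood of }(\theta_0+\eta;-\eps,\eps),\\
(n_A^+,n_A^-)&=(p^\uparrow,q^\downarrow)\quad\text{in a neighbourhood of }(\theta_0-\eta;-\eps,\eps).
\end{align*}
Thus $\theta\mapsto n_A^+(\theta;-\eps,\eps)$ is constant on each side of $\theta_0$. By \eqref{eq:split} its jump at $\theta_0$ is
$$(p^\downarrow+q^\uparrow)-(p^\uparrow+q^\uparrow)
=n_A(\theta_0+\eta;-\eps,\eps)-n_A(\theta_0;-\eps+\delta,\eps+\delta)$$
for small $\eta,\delta>0$. The function $n_A$ is locally constant at both points on the right; for the second point this follows from Lemma~\ref{lem:tilt}. All of this applies to $B$ as well, so the jumps for $A$ and for $B$ are equal.

Since $\theta_0$ was arbitrary and the circle is compact, there is an integer $c$ such that
$$n_A^+(\theta;-\eps,\eps)-n_B^+(\theta;-\eps,\eps)=c$$
for all but finitely many $\theta$. A half turn exchanges the two halves of the strip, so $n_A^-(\theta;-\eps,\eps)=n_A^+(\theta+\pi;-\eps,\eps)$, and likewise for $B$. The same identity therefore holds for $n^-$, with the same $c$. Subtracting the equations \eqref{eq:split} for $A$ and $B$ at a generic $\theta$ gives
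$$2c=\mathbf 1_A(0)-\mathbf 1_B(0).$$
Hence $c=0$ and $\mathbf 1_A(0)=\mathbf 1_B(0)$. Letting $\theta$ decrease to $\theta_0$ shows that $p^\downarrow$ is the same for $A$ and $B$, which is the last claim.
\end{proof}

\subsection{Injectivity}

\begin{theorem}\label{thm:plane}
Let $A,B\subset\R^2$ be compact sets with locally finite extended diagrams. Suppose these diagrams are equal for a dense set of directions, or more generally that the crossing numbers agree. Then $A$ and $B$ have the same components with more than one point. In particular, the XPHT is injective on locally connected continua.
\end{theorem}

\begin{proof}
By symmetry it suffices to show that a component of $A$ with more than one point is contained in $B$. Suppose that it contains a point $y\notin B$. Let $U$ be an open disc of radius $4\rho$ about $y$ that misses $B$. By the first claim of Proposition~\ref{prop:half}, $U$ contains no interior point of $A$. So $U\setminus A$ is dense in $U$.

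Choose a continuum $C\subset A$ with more than one point, lying within distance $\rho$ of $y$, and a line that strictly separates two points of $C$. Take the points $x,x'\in U$ on this line at distance $2\rho$ from the projection of $y$. After perturbing $x$ and $x'$, and the line with them, we may assume that neither lies in $A$. Let $v_\theta$ be normal to the line.

Apply Proposition~\ref{prop:half} with the origin at $x$ and then at $x'$, using the same small $\eps$ and $\delta$. Both applications concern the same strip, which is cut across at $x$ and at $x'$ by segments that miss $A\cup B$. Subtracting, we find that $A$ and $B$ have equally many crossing components between the two cuts. For $B$ there are none, since this part of the strip lies in $U$. For $A$ there is at least one, since $C$ lies between the cuts and has points on both sides of the strip. This is a contradiction.
\end{proof}

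A \emph{hole} of a compact planar set is a bounded component of its complement. The next result applies to all arcs, Jordan curves and closed Jordan domains.

\begin{corollary}\label{cor:holes}
Let $A,B\subset\R^2$ be locally connected continua with finitely many holes. If their ordinary diagrams are equal in every direction, then $A=B$.
\end{corollary}

\begin{proof}
Choose $w>0$ so that every hole of $A$ or $B$ contains a disc of diameter $w$. We express $n_A(\theta;s,t)$, for $t-s<w$ and generic $s,t$, through the diagrams of $\pm h_\theta$. The range of $h_\theta$ on $A$ is determined by these diagrams, and $n_A=0$ unless $[s,t]$ lies in this range. Assume that it does, and use Lemma~\ref{lem:count}.

Since $A$ is connected, every component of $A_t$ meets the level $t$. So $\dim N_0=r_0(h_\theta;s,t)$. The rank of $H_1(A,A^t)\to H_1(A,A^s)$ is determined by the diagrams of $-h_\theta$, by \eqref{eq:relative}. By Alexander duality $H_1(A)$ has a basis indexed by the holes, and $H_1(A_t)$ and $H_1(A^s)$ are the spans of the holes lying in the respective half-planes. No hole lies in both, so $H_1(A_t)\to H_1(A,A^s)$ is injective, and its rank is read from the degree $1$ diagram of $h_\theta$. This determines $\dim N_1$. Hence the crossing numbers of $A$ and $B$ agree.
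\end{proof}

\subsection{Distinct sets with the same transform}

Both of our examples are instances of the Eilenberg swindle: an interval can be hidden among infinitely many copies of itself.

\begin{theorem}\label{thm:examples}
\begin{enumerate}
\item[(a)] There are two distinct locally connected continua in the plane whose ordinary persistence modules are isomorphic in every degree and direction.
\item[(b)] There are two distinct continua in the plane whose extended persistence modules are isomorphic in every degree and direction.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be a large closed disc and $\mathcal W$ a countable family of disjoint open polygons inside it, one of which is a triangle $T$. Put $A=D\setminus\bigcup\mathcal W$ and $B=A\cup T$. Fix a height function $h$. We work with cohomology modules, whose isomorphisms dualise to homology.

For $W\in\mathcal W$ let $I(W)$ be the module with $H^2_c(W\cap\{h\le t\})$ at $(t,\Ord)$ and $H^2_c(W\cap\{h<t\})$ at $(t,\Rel)$. The extended modules of $D$ vanish in positive degrees. So the exact sequence comparing $D$ with $A$ shows that the module of $A$ is $\bigoplus_{W\in\mathcal W}I(W)$ in degree $1$ and zero in higher degrees. The same holds for $B$ with the summand $I(T)$ omitted. Because $T$ is convex, its intersections with half-planes have compactly supported cohomology only in degree $2$. Hence the degree $0$ modules of $A$ and $B$ are isomorphic.

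The ordinary part of $I(W)$ is the interval module on $[\sup_Wh,\infty)$. If each set $W\cap\{h<t\}$ is connected or empty, then $I(W)$ is the interval module from $(\sup_Wh,\Ord)$ to $(\inf_Wh,\Rel)$.

(a) For each vertex $p$ of $T$ and each side at $p$, include in $\mathcal W$ a sequence of small triangles outside $T$ with a vertex at $p$. Choose them in disjoint angular sectors that converge to the direction of that side, with diameters tending to zero. Given $h$, let $p$ be a highest vertex of $T$. Some side at $p$ is strictly descending, so all but finitely many triangles of its sequence have supremum $h(p)$. The ordinary part of $I(T)$ thus occurs infinitely often, and omitting one copy does not change the isomorphism type.

To join two points of $A$ or of $B$, take the segment between them and replace each piece inside a hole by the shorter boundary arc. As the diameters of the holes tend to zero, this gives a path, whose diameter is small when the points are close. So both sets are locally connected continua.

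(b) For each side $[p,q]$ of $T$, choose points $y_1,y_2,\dots$ just outside $T$ on the perpendicular bisector, converging monotonically to the midpoint. Include in $\mathcal W$ the open region $W_j$ between the paths $p\,y_j\,q$ and $p\,y_{j+1}\,q$. Then $A$ and $B$ are continua. Given $h$, let $p$ be a lowest and $q$ a highest vertex of $T$, so that $h(p)<h(q)$. For large $j$ both paths bounding $W_j$ are strictly ascending, and so $I(W_j)\cong I(T)$. Again one copy can be omitted.
\end{proof}

The sets in (a) are distinguished by the XPHT, by Theorem~\ref{thm:plane}. Both pairs remain counterexamples when the plane is placed inside $\R^n$.

\section{Lipschitz surfaces and solids}\label{sec:lipschitz}

\begin{definition}
Let $K$ be a finite simplicial complex in which every simplex is a face of a triangle. The image $S$ of a bi-Lipschitz embedding $f:|K|\to\R^n$, with $n\ge3$, is a \emph{Lipschitz $2$-complex}. A \emph{Lipschitz solid} is a compact set $A\subset\R^3$ such that each boundary point has a neighbourhood that a bi-Lipschitz homeomorphism maps onto a ball, with $A$ going to a half ball.
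\end{definition}

Every compact Lipschitz surface in $\R^n$ is a Lipschitz $2$-complex. This is because surfaces are triangulable, and homeomorphic compact Lipschitz surfaces are bi-Lipschitz homeomorphic \cite{TV}. In particular this applies to the boundary of a Lipschitz solid.

\subsection{A persistent Euler characteristic}

Fix $\eps>0$. For a continuous function $u$ on $|K|$ define
$$E(u)=r_0(u;-\eps,0)-r_1(u;0,\eps)+r_2(u;\eps,2\eps).$$
This is always finite. The shift of level with degree is borrowed from Deligne's d\'ecalage of a filtration \cite{Deligne}.

Call $u$ \emph{$\eps$-stable} if each of the three ranks is locally constant, as a function of its two levels, at the levels shown. Comparing sublevel sets shows that the $\eps$-stable functions form an open set in the uniform norm, on which $E$ is locally constant. For such functions $E$ is determined by the diagrams. For any $u$, the function $u+c$ is $\eps$-stable for all but countably many constants $c$, because the diagrams have countably many endpoints.

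\begin{lemma}\label{lem:euler}
If $u$ is piecewise linear, then $E(u)=\chi(\{u\le0\})-\lambda+\mu$. Here $\lambda$ is the number of components of $\{u\le0\}$ on which $u>-\eps$, and $\mu=\dim H_2(\{u\le\eps\},\{u\le0\})$.
\end{lemma}

\begin{proof}
Let $\beta_k(t)=\dim H_k(\{u\le t\})$. We have $r_0(u;-\eps,0)=\beta_0(0)-\lambda$. Since $K$ has dimension two, inclusions are injective on $H_2$, and so $r_2(u;\eps,2\eps)=\beta_2(\eps)$. The exact sequence of the pair $(\{u\le\eps\},\{u\le0\})$ gives
$$\beta_2(0)-\beta_2(\eps)+\mu-\big(\beta_1(0)-r_1(u;0,\eps)\big)=0.$$
Substituting these three relations proves the formula.
\end{proof}

\begin{lemma}\label{lem:onesided}
For every continuous $h$ there is a $\delta_0>0$ such that $E(u)$ has one value for all $\eps$-stable $u$ with $h\le u\le h+\delta_0$. This value is determined by the diagrams of $h$.
\end{lemma}

\begin{proof}
Consider one of the three ranks, with degree $k$ and levels $s<t$. Only finitely many intervals of $h$ are longer than $\eps/2$. So for small $\delta_0$ the rank $r_k(h;s-\delta,t-\delta')$ has a constant value $r$ for $0<\delta,\delta'\le\delta_0$, and $r$ is determined by the diagrams. For small $\eta>0$, stability of $u$ and the inclusions of sublevel sets give
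\begin{align*}
r_k(u;s,t)&=r_k(u;s-\eta,t)\le r_k(h;s-\eta,t-\delta_0)=r,\\
r_k(u;s,t)&=r_k(u;s,t-\eta)\ge r_k(h;s-\delta_0,t-\eta)=r.\qedhere
\end{align*}
\end{proof}

\subsection{Counting intersections with flats of codimension two}

We identify linear forms on $\R^2$ with vectors. Let $\ell_1,\ell_2,\ell_3$ be unit forms with sum zero, in anticlockwise order, with indices taken modulo $3$. For a given $j$, and for $1\ge a\ge b\ge0$, put
$$\xi_a=(1-a)\ell_j+a\ell_{j+1},\qquad m_{a,b}=\max(\xi_a,\xi_b).$$
Let $e$ be the unit vector bisecting $\ell_j$ and $\ell_{j+1}$. Then $\xi_a(e)=1/2$ for all $a$. The function $m_{a,b}$ is $1$-Lipschitz and positively homogeneous. It equals $\xi_a$ on the half-plane $z\cdot e^\perp\ge0$ and $\xi_b$ on the opposite half-plane.

For any of the forms $\xi=\xi_a$, the set $\{z:|\xi(z)|<|z|/10\}$ consists of two opposite open sectors. Let $C^+(\xi)$ be the one containing the anticlockwise rotation of $\xi$ by $\pi/2$, and $C^-(\xi)$ the other. This labelling does not depend on $j$. The sector $C^\pm(\xi_a)$ lies in $\{\pm z\cdot e^\perp>0\}$, and its closure meets the line $\R e$ only at the origin. Consequently
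\begin{equation}\label{eq:sectors}
\{z:|m_{a,b}(z)|<|z|/10\}=C^+(\xi_a)\cup C^-(\xi_b).
\end{equation}

\begin{definition}
Let $D_1,\dots,D_N$ be disjoint closed discs in the interiors of triangles of $K$. Suppose each has an affine coordinate $z\in\R^2$ in which it is $\{|z|\le\rho\}$, where $\rho>20\eps$. A continuous map $g:|K|\to\R^2$ is \emph{admissible} if $|g-z|\le|z|/100$ on each $D_i$, and $|g|>10\eps$ outside the interiors of the discs.
\end{definition}

For an admissible map, $g^{-1}(0)$ consists of the $N$ centres. The next lemma says that the difference between $E$ and the Euler characteristic splits into one term for each boundary ray of the sector $\{m_{a,b}\le0\}$.

\begin{lemma}\label{lem:local}
Let $g$ be admissible and piecewise linear. There are integers $\kappa^\pm(\xi)$, depending only on $g$, $\eps$ and the form $\xi$, such that for every $j$ and all $a\ge b$,
$$E(m_{a,b}\circ g)=\chi(\{m_{a,b}\circ g\le0\})+\kappa^+(\xi_a)+\kappa^-(\xi_b).$$
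\end{lemma}

\begin{proof}
Write $m=m_{a,b}$ and $u=m\circ g$. Call $y\in|K|$ \emph{steep} if $|u(y)|\ge|g(y)|/10$. A steep point outside the open discs has $|u|>\eps$. A steep point in a disc, with coordinate $z\ne0$, has $|m(z)|\ge0.089|z|$, and $m(z)$ has the sign of $u(y)$. Along the outward radius from this point $u$ keeps its sign and satisfies $|u|\ge|z|/20$, so $|u|$ exceeds $\eps$ before the boundary of the disc is reached. From the centre of a disc, the radius in direction $-e$ stays in $\{u\le0\}$ and reaches $\{u<-\eps\}$.

We now examine the terms $\lambda$ and $\mu$ of Lemma~\ref{lem:euler}. A component counted by $\lambda$ contains no steep point. By \eqref{eq:sectors} it lies in $g^{-1}(C^+(\xi_a))$ or in $g^{-1}(C^-(\xi_b))$. On the first of these open sets $u=\xi_a\circ g$. So the components lying there are exactly the components of $\{\xi_a\circ g\le0\}$ that lie there and on which $\xi_a\circ g>-\eps$. Their number depends only on $\xi_a$. In the same way the number of the others depends only on $\xi_b$.

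For $\mu$, subdivide $K$ so that $\{u\le0\}$, $\{u\le\eps\}$ and the preimages of the two closed sectors are subcomplexes. Then $H_2(\{u\le\eps\},\{u\le0\})$ is the space of $2$-chains that are carried by the triangles of $\{u\le\eps\}$ not in $\{u\le0\}$ and have boundary in $\{u\le0\}$. On each component of $\{u>0\}\cap\Int D_i$ such a chain has constant coefficient, once $D_i$ is oriented. By the first paragraph, the chain therefore vanishes on every triangle whose interior contains a steep point. So it is carried by the preimages of the two closed sectors. These meet only in the finite set $g^{-1}(0)$. Hence the relative group is the direct sum of the corresponding relative groups of the two preimages. The first depends only on $\xi_a$ and the second only on $\xi_b$.
\end{proof}

For a map $g:|K|\to\R^2$ and for each $j$ define
$$\Phi_j(a,b)=E(m_{a,b}\circ g)-E(\xi_b\circ g).$$

\begin{corollary}\label{cor:identities}
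If $g$ is admissible and piecewise linear, then
\begin{gather}
\Phi_j(a,b)=\Phi_j(a,c)+\Phi_j(c,b)\qquad(a\ge c\ge b),\label{eq:additive}\\
N=\chi(K)+\Phi_1(1,0)+\Phi_2(1,0)+\Phi_3(1,0).\label{eq:N}
\end{gather}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:local} to every term, noting that $\xi_b=m_{b,b}$. In both identities the terms $\kappa^\pm$ cancel, and what remains is inclusion--exclusion for polyhedra. For \eqref{eq:additive}, the sectors $\{m_{a,c}\le0\}$ and $\{m_{c,b}\le0\}$ have union $\{\xi_c\le0\}$ and intersection $\{m_{a,b}\le0\}$. For \eqref{eq:N}, the three half-planes $\{\ell_j\le0\}$ cover the plane and have only the origin in common.
\end{proof}

The sectors in \eqref{eq:N} are not half-planes, so the PHT does not give their terms directly. The additivity \eqref{eq:additive} lets us cut them into steps small enough for Lemma~\ref{lem:onesided}.

\begin{proposition}\label{prop:flats}
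Let $S,S'\subset\R^n$ be Lipschitz $2$-complexes whose ordinary diagrams are equal in every direction. For every linear surjection $\pi:\R^n\to\R^2$ and almost every $x\in\R^2$,
$$\#\big(S\cap\pi^{-1}(x)\big)=\#\big(S'\cap\pi^{-1}(x)\big)<\infty.$$
\end{proposition}

\begin{proof}
Let $f:|K|\to S$ be a bi-Lipschitz parametrisation and put $g_x=\pi\circ f-x$. Almost every $x$ has the following two properties.
\begin{enumerate}
\item[(i)] The set $g_x^{-1}(0)$ is finite and misses the edges of $K$. At each of its points $g_x$ is differentiable with invertible derivative.
\item[(ii)] For every $j$, all rational $a\ge b$ and every rational $\eps>0$, the function $m_{a,b}\circ g_x$ is $\eps$-stable.
\end{enumerate}
Property (i) follows from Rademacher's theorem and the area formula \cite[3.1.6, 3.2.3]{Federer}. For (ii), fix $j,a,b,\eps$. The set of $x$ where stability fails is closed. Moving $x$ in the direction $e$ changes $m_{a,b}\circ g_x$ by a constant, at rate $-1/2$. So the set meets each line parallel to $e$ in countably many points, and is null.

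Fix an $x$ with these properties for both $S$ and $S'$, and write $g=g_x$. Around each of the $N$ points of $g^{-1}(0)$ choose the affine coordinate in which $g=z+o(|z|)$. Choose $\rho$ so that $|g-z|\le|z|/200$ for $|z|\le\rho$. Then $g$ is admissible for all small $\eps$. Fix one rational $\eps$ that works for both $S$ and $S'$.

The map $g$ is a uniform limit of admissible piecewise linear maps. To see this, first use a cut-off function to replace $g$ by $z$ very near each centre, which preserves the bound $|z|/200$. Then interpolate linearly on a fine subdivision. By (ii), the identities \eqref{eq:additive}, for rational $a,b,c$, and \eqref{eq:N} pass to the limit and hold for $g$.

Let $\Phi'_j$ be the corresponding functions for $S'$. The Euler characteristics of $S$ and $S'$ are equal, since the diagrams determine the Betti numbers. So by \eqref{eq:N} it remains to show that $\Phi_j(1,0)=\Phi_j'(1,0)$.

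For every real $c\in[0,1]$, the function $\xi_c\circ g$ is a positive multiple of a height function on $S$ plus a constant. Its diagrams thus equal those of the corresponding function on $S'$. If $a\ge c\ge b$ are rational and close enough to $c$, then
$$\xi_c\circ g\le m_{a,b}\circ g\le\xi_c\circ g+\delta_0,$$
with $\delta_0$ as in Lemma~\ref{lem:onesided}, and likewise for $S'$. So $E(m_{a,b}\circ g)$ is the same for $S$ and $S'$. So is $E(\xi_b\circ g)$, by (ii). Hence $\Phi_j(a,b)=\Phi_j'(a,b)$ for all such $a$ and $b$.

By \eqref{eq:additive}, the function $a\mapsto\Phi_j(a,0)-\Phi_j'(a,0)$ is therefore constant on the rationals near each real $c\in[0,1]$. Since $[0,1]$ is connected it is constant, and it vanishes at $a=0$.
\end{proof}

\subsection{From intersection numbers to surfaces}

We again separate the two halves of a line, this time with the Fourier transform. The last step of the argument is the known principle that an integer-valued function with enough fractional smoothness is constant \cite{Brezis}.

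\begin{proposition}\label{prop:crofton}
Let $\Gamma,\Gamma'\subset\R^n$ be compact, countably $1$-rectifiable sets of finite length, and let $\varpi:\R^n\to\R^2$ be affine. Suppose that $\#(\Gamma\cap\varpi^{-1}L)=\#(\Gamma'\cap\varpi^{-1}L)$ for almost every line $L$. If an open disc $U$ misses $\varpi(\Gamma')$, then almost every line misses $U\cap\varpi(\Gamma)$.
\end{proposition}

\begin{proof}
For a ray $R$ write $\Delta(R)=\#(\Gamma\cap\varpi^{-1}R)-\#(\Gamma'\cap\varpi^{-1}R)$. Put $Z=\varpi(\Gamma\cup\Gamma')$. Take a disc of radius $2r$ that misses $Z$, and place the origin at its centre. For $|t|<r$ define
$$\sigma(\theta,t)=\Delta\big(\{tv_\theta+sv_\theta^\perp:s>0\}\big).$$
By the area formula \cite[3.2.22]{Federer} this function is finite almost everywhere and locally integrable. By hypothesis $\sigma(\theta,t)+\sigma(\theta+\pi,-t)=0$ almost everywhere. We will show that $\sigma$ is locally constant almost everywhere. It is then constant on the cylinder, and so it is zero.

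Near a given $(\theta,t)$, take Cartesian coordinates $(x,y)$ in which the ray is the positive $x$-axis. Parametrise the nearby lines as $y=ax+b$, with $(a,b)$ in a small square $Q$ about $0$. They meet $Z$ only where $|x|\ge r/2$. So $\sigma(a,b)$ is the signed count of the intersections with $x\ge r/2$. It is also minus the signed count of those with $x\le-r/2$.

Let $\varphi\in C_c^\infty(Q)$. On $\Gamma\cup\Gamma'$ write $(x,y)$ for the coordinates of $\varpi$, and $(\tau_1,\tau_2)$ for the image of a unit tangent vector. By the area formula, the Fourier transform of $\varphi\sigma$ at $\zeta=(\alpha,\beta)$ is the difference of the integrals of
\begin{equation}\label{eq:fourier}
e^{-i\beta y}\int\varphi(a,y-ax)\,|\tau_2-a\tau_1|\,e^{-i(\alpha-\beta x)a}\,da
\end{equation}
over the parts of $\Gamma$ and $\Gamma'$ where $x\ge r/2$, with respect to length. Up to sign, it is also the same difference over the parts where $x\le-r/2$.

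The amplitude in \eqref{eq:fourier} has compact support in $a$, and its second derivative in $a$ is a measure of uniformly bounded mass. So \eqref{eq:fourier} is $O\big((1+|\alpha-\beta x|)^{-2}\big)$. If $\alpha\beta\le0$ we use the parts with $x\ge r/2$, and otherwise those with $x\le-r/2$. In both cases $|\alpha-\beta x|\ge|\alpha|+r|\beta|/2$. Therefore
$$|\widehat{\varphi\sigma}(\zeta)|\le C(1+|\zeta|)^{-2}\qquad\text{for all }\zeta\in\R^2.$$
By Plancherel's theorem, as $\eta\to0$ in $\R^2$,
$$\|(\varphi\sigma)(\cdot+\eta)-\varphi\sigma\|_{L^2}^2\le C\int\frac{\min(1,|\eta||\zeta|)^2}{(1+|\zeta|)^{4}}\,d\zeta=O\big(|\eta|^2\log(1/|\eta|)\big).$$
Choose $\varphi=1$ near the centre of $Q$. As $\sigma$ takes integer values, $|\sigma(\cdot+\eta)-\sigma|$ is at most its own square. Its integral over a small square is therefore $o(|\eta|)$. So the distributional gradient of $\sigma$ vanishes there, as claimed.

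Countably many of the discs of radius $r$ cover the complement of $Z$. Hence almost every line $L$ has the following properties: $L\cap Z$ is finite, and $\Delta(R)=0$ for every ray $R\subset L$ that starts outside $Z$. Suppose such a line meets $U\cap\varpi(\Gamma)$. Choose points of $(L\cap U)\setminus Z$ on either side of an intersection point, and parallel rays starting at them. These rays have different values of $\Delta$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:surface}
Let $S,S'\subset\R^n$ be Lipschitz $2$-complexes. If their ordinary diagrams are equal for a dense set of directions, then $S=S'$.
\end{theorem}

\begin{proof}
By the stability theorem the diagrams are equal in every direction. Suppose that $S\setminus S'$ is not empty. It is open in $S$, so it contains a point $y$, in the image of an open triangle, at which the parametrisation is differentiable. The derivative is injective; let $T$ be its image. Choose a linear surjection $\Pi:\R^n\to\R^3$ that is injective on $T$ and has $\Pi(y)\notin\Pi(S')$. Almost every $\Pi$ will do, since $S'$ has finite area. Let $U$ be a ball about $\Pi(y)$ that misses $\Pi(S')$.

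By Proposition~\ref{prop:flats}, the sets $S$ and $S'$ meet $\Pi^{-1}L$ in equally many points for almost every line $L\subset\R^3$. For almost every plane $P\subset\R^3$ this holds for almost every line in $P$. For almost every $P$, the sets $S\cap\Pi^{-1}P$ and $S'\cap\Pi^{-1}P$ are also countably $1$-rectifiable with finite length \cite[3.2.22]{Federer}. Proposition~\ref{prop:crofton} applies to them, with $\varpi$ equal to $\Pi$ followed by projection onto $P$. By Fubini's theorem, almost every line in $\R^3$ misses $U\cap\Pi(S)$.

Now project $\Pi(S)$ to a plane along any direction not contained in $\Pi(T)$. The composite with the parametrisation has invertible derivative at the point corresponding to $y$. By Brouwer's fixed point theorem, the projection of $U\cap\Pi(S)$ has non-empty interior. So a set of lines of positive measure meets $U\cap\Pi(S)$, a contradiction.
\end{proof}

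\begin{corollary}\label{cor:finite}
Fix $K$, $n$, $\Lambda\ge1$ and $\eta>0$. There are a number $\delta>0$ and a finite set $V$ of directions with the following property. Let $S$ and $S'$ be images of $\Lambda$-bi-Lipschitz embeddings of $|K|$ into the ball of radius $\Lambda$ about $0\in\R^n$. If their diagrams are within bottleneck distance $\delta$ in every degree and every direction of $V$, then their Hausdorff distance is less than $\eta$.
\end{corollary}

\begin{proof}
Otherwise take counterexamples for $\delta_i\to0$ and for increasing finite sets $V_i$ with dense union. By the Arzel\`a--Ascoli theorem we may assume that both sequences of embeddings converge uniformly. The limits are bi-Lipschitz embeddings whose images are at Hausdorff distance at least $\eta$. By stability their diagrams are equal for a dense set of directions. This contradicts Theorem~\ref{thm:surface}.
\end{proof}

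\subsection{Relating a solid to its boundary}

\begin{lemma}\label{lem:boundary}
Let $A$ be a Lipschitz solid and $h$ a height function. The diagrams of $h$ on $S=\partial A$ are determined by those of $h$ and $-h$ on $A$.
\end{lemma}

\begin{proof}
We use open sublevel sets, marked by the subscript $<t$, and singular homology. The spaces $A$ and $S$ are compact manifolds, so these changes give modules that are $\delta$-interleaved with the original ones for every $\delta>0$. The diagrams are therefore unchanged.

Let $O=\R^3\setminus A$. The surface $S_{<t}$ is locally flat and two-sided in the half-space $\{h<t\}$, so it has a bicollar \cite{Brown}. The Mayer--Vietoris sequence of this half-space gives
$$H_k(S_{<t})\cong H_k(A_{<t})\oplus\widetilde H_k(O_{<t}),$$
naturally in $t$. In degree $0$ the splitting is given by the unbounded component of $O_{<t}$. Alexander duality in the half-space gives, again naturally in $t$,
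$$\widetilde H_k(O_{<t})\cong\check H_c^{2-k}(A_{<t})=\check H^{2-k}(A,A^t).$$
By \eqref{eq:relative}, the diagram of this last module is determined by the diagrams of $-h$ on $A$.
\end{proof}

\begin{theorem}\label{thm:solid}
Let $A,A'\subset\R^3$ be Lipschitz solids. If their ordinary diagrams are equal for a dense set of directions, then $A=A'$.
\end{theorem}

\begin{proof}
By stability the diagrams are equal in every direction. Lemma~\ref{lem:boundary} and Theorem~\ref{thm:surface} then give $\partial A=\partial A'$. Crossing this surface changes both $\mathbf 1_A$ and $\mathbf 1_{A'}$. So their sum modulo $2$, defined off the surface, extends to a locally constant function on $\R^3$. It vanishes far away, and hence everywhere.
\end{proof}

\section{Future directions}\label{sec:future}

Our results are complete only in the plane. We do not know whether the PHT is injective on topological surfaces in $\R^3$ with no Lipschitz condition, or on Lipschitz solids in $\R^n$ for $n\ge4$. In both cases a flat of codimension two can meet the boundary in a set of infinite topological complexity, and the splitting in Lemma~\ref{lem:local} is no longer available. A counterexample would be as interesting as a proof.

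Corollary~\ref{cor:finite} comes from compactness and gives no rate. It would be useful to know how $\delta$ and the number of directions depend on $\eta$ when only a Lipschitz bound is assumed. It is also natural to ask whether the half-strip counts of Proposition~\ref{prop:half} lead to a practical method for reconstructing a binary image from the longer intervals of its XPHT.

\end{document}
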